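\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=150mm,top=25mm,bottom=30mm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\OD}{^{\mathrm{OD}}}
\newcommand{\DI}{^{\mathrm{D}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
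\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the near linearity of the macroscopic Hall current response in gapped fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wesle, Marcelli, Miyao, Monaco and Teufel determined the response of a periodic gapped system of interacting lattice fermions to a constant electric field of strength $\eps$. Up to errors $\mO(\eps^\infty)$, the longitudinal current density vanishes and the Hall current density is linear in $\eps$, with a coefficient given by a double commutator formula. We give a short proof of this theorem under the original hypotheses. The current density and $\eps$ times the conductivity appear as the two end values of one function, which is almost constant by the Jacobi identity. The argument needs no Chern--Simons lemma, no off-diagonal map for the perturbed state, and no locality estimate for the automorphism that produces this state.
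\end{abstract}

\section{Introduction}

An infinitely extended insulator in a weak constant electric field obeys Ohm's law to all orders in the field strength, although the field in general destroys the spectral gap. For interacting lattice fermions this is the main theorem of Wesle, Marcelli, Miyao, Monaco and Teufel \cite[Theorem~5.1]{WMMMT}. The purpose of this note is to prove that theorem by a simpler method. We begin with an informal account of the statement and of the idea, and then compare with earlier work.

Let $H$ be a short-range, particle number conserving Hamiltonian on $\Z^d$ that is invariant under (magnetic) translations, and let $\w_0$ be a periodic gapped ground state. The perturbed Hamiltonian is $H_\eps=H+\eps(V+X_1)$, where $X_j=\sum_x x_jn_x$ is the position operator and $V$ is a periodic interaction. The perturbed system is described by a non-equilibrium almost-stationary state (NEASS) $\w_\eps=\w_0\circ\e^{\ii\mL_{S_\eps}}$. Here $\mL_{S_\eps}$ is the derivation given by an interaction $S_\eps$ of order $\eps$, and $\w_\eps$ is stationary for $H_\eps$ up to $\mO(\eps^\infty)$. The theorem says that the current $J_j=\ii[H_\eps,X_j]$ satisfies
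\begin{equation}\label{eq:intro}
\overline{\w_\eps}(J_j)=-\eps\,\overline{\w_0}\big(\ii[X_1\OD,X_j\OD]\big)+\mO(\eps^\infty),\qquad j=1,\dots,d,
\end{equation}
and that the coefficient depends on $\w_0$ alone. The bar denotes the expectation per unit volume. The off-diagonal part $X_j\OD$ is a bounded interaction, meaning that its local terms are uniformly bounded, and $X_j\DI:=X_j-X_j\OD$ leaves $\w_0$ invariant.

The proof rests on one observation. If $\Phi$ leaves a state invariant and $\Psi$ is a bounded interaction, then the expectation of $[\Phi,\Psi]$ in a large box is a surface term. Hence, per unit volume, a commutator with $\Phi$ detects only the unbounded part of the other entry. Now put $\delta=\ii[S_\eps,\cdot\,]$ and consider, formally, the expectation per unit volume of
\[
\ii\big[\e^{(1-t)\delta}H_\eps,\;\e^{-t\delta}X_j\DI\big]
\qquad\text{in the state}\qquad \w_0\circ\e^{\ii t\mL_{S_\eps}} .
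\]
By the Jacobi identity it does not depend on $t$. At $t=1$ the first entry is $H_\eps$, which almost preserves the state. The second entry can therefore be replaced by its unbounded part $X_j$, and we obtain the left side of \eqref{eq:intro}. At $t=0$ the second entry is $X_j\DI$, which preserves the state. The first entry can therefore be replaced by its unbounded part $\eps X_1$, and this gives the right side. Since $\delta$ is of order $\eps$, we may use Taylor polynomials in place of the two exponentials of $\delta$. The rigorous argument then involves only finitely many commutators.

Let us compare this with the proof in \cite{WMMMT}, which is the only earlier one known to us. There the off-diagonal map is first constructed for the state $\w_\eps$ and bounded uniformly in $\eps$. This yields \eqref{eq:intro} with an $\eps$-dependent coefficient. A many-body Chern--Simons lemma, proved by differentiating under two lattice sums and a time integral, then shows that the coefficient is constant. Both steps rely on estimates for commutators, derivations and automorphisms in the decay norms of quasi-local observables \cite[Appendices~A--D]{WMMMT}. The present proof dispenses with both steps and with this calculus. It uses the off-diagonal map only for $\w_0$, and it uses invariance and almost stationarity only on strictly local observables.

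The vanishing of power-law corrections to the Kubo formula goes back to Klein and Seiler \cite{KS90}. It was proved for interacting systems on a torus, uniformly in the volume, in \cite{BDFL}, and for non-interacting fermions in a constant field in \cite{MM}. Teufel and Wesle \cite{TW} treat a potential step in infinite volume by the two steps just described, and \cite{MMMTW} applies \eqref{eq:intro} to interacting Hofstadter models.

Our contribution is the interpolation above and the shorter route it allows; the supporting tools are known. The off-diagonal map comes from quasi-adiabatic continuation \cite{HW,BMNS}, see \cite{MO,HT} for infinite volume. Dressed charges that leave the ground state invariant are central to \cite{BBDF,KaSo20}. Kapustin and Sopenko \cite{KaSo22} describe the Hall conductance through the Lie algebra of derivations preserving a state, a viewpoint close to ours. Norm bounds for commutators of interactions are standard \cite{BDF,Teufel}, and the auxiliary Lemmas~\ref{lem:bracket}(i), \ref{lem:periodic} and~\ref{lem:OD} have counterparts in \cite{WMMMT}. We prove all of them here and use no result of \cite{WMMMT}. Apart from textbook operator theory, we quote only the fermionic conditional expectation and the standard construction of the dynamics from Lieb--Robinson bounds.

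Section~\ref{sec:setup} fixes the notation and states the two estimates on commutators that we need. Section~\ref{sec:model} contains the hypotheses, and Section~\ref{sec:OD} introduces $X_j\OD$. The theorem is stated and proved in Section~\ref{sec:main}. The remaining proofs of lemmas are in two short appendices.

\section{Mathematical setup}\label{sec:setup}

The framework and the hypotheses are those of \cite{WMMMT}.

\subsection{Basic notions}

Let $\mA$ be the CAR algebra over $\ell^2(\Z^d,\C^n)$, let $\mA_M$ be the subalgebra belonging to $M\subseteq\Z^d$, and let $\mA_0$ be the union of the $\mA_M$ over finite $M$. The number operator $n_x$ at the site $x$ has norm $n$. A superscript $N$ denotes the gauge-invariant part of an algebra. For finite $M$, the algebra $\mA_M^N$ consists of the elements of $\mA_M$ that commute with $\sum_{x\in M}n_x$. It commutes with $\mA_{M'}$ whenever $M\cap M'=\emptyset$.

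Distances refer to the maximum norm $|\cdot|$ on $\Z^d$. We write $\La_k=\{x:|x|\le k\}$ and $\langle M\rangle=1+\diam M$, so that a finite set $M$ has $|M|\le\langle M\rangle^d$ elements.

The algebra $\mA$ has a unique tracial state $\w^{\mathrm{tr}}$. For each $M$ there is a unique linear map $\E_M:\mA\to\mA_M$ with $\w^{\mathrm{tr}}(\E_M(A)B)=\w^{\mathrm{tr}}(AB)$ for all $A\in\mA$ and $B\in\mA_M$, and it is a positive projection of norm one \cite[Theorem~4.7]{AM}. In particular $\|A-\E_MA\|\le2\dist(A,\mA_M)$. By uniqueness,
\begin{equation}\label{eq:Ecov}
\alpha\,\E_M=\E_{M'}\,\alpha\qquad\text{for every automorphism $\alpha$ with }\alpha(\mA_M)=\mA_{M'},
\end{equation}
and so $\E_M$ preserves gauge invariance. The space $D_\infty$ consists of those $A\in\mA^N$ for which
\[
\|A\|_\nu:=\|A\|+\sup_{k\in\N_0}(1+k)^\nu\|A-\E_{\La_k}A\|
\]
is finite for every $\nu\in\N_0$. We need it only to state the hypothesis on the NEASS.

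An \emph{interaction} $\Phi$ assigns to each finite set $M$ a self-adjoint $\Phi(M)\in\mA_M^N$, with $\Phi(\emptyset)=0$. It belongs to $B_\infty$ if
\[
\|\Phi\|_\nu:=\sup_{x\in\Z^d}\sum_{M\ni x}\langle M\rangle^\nu\|\Phi(M)\|<\infty\qquad\text{for all }\nu\in\N_0 .
\]
It belongs to $B_{\exp}$ if the same expression with the weight $\e^{a\diam M}$ is finite for some $a>0$. The position operator $X_j$ is the interaction with $X_j(\{x\})=x_jn_x$ and no other terms. Let $\widehat B$ be the real vector space of the interactions
\[
\Phi=\Phi'+\sum_{j=1}^da_jX_j,\qquad\Phi'\in B_\infty,\quad a_j\in\R .
\]
This decomposition is unique, and we set $|\Phi|_\nu:=\|\Phi'\|_\nu+\sum_j|a_j|$. For $\Phi\in\widehat B$, the Liouvillian $\mL_\Phi$ is the closure of the derivation $A\mapsto\sum_M[\Phi(M),A]$ on $\mA_0$.

For a finite set $\La$, an integer $k\ge1$ and a state $\w$ we define
\[
\Phi_\La:=\sum_{M\subseteq\La}\Phi(M),\qquad
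\Phi^{[k]}:=\frac{\Phi_{\La_k}}{|\La_k|}\in\mA_0^N,\qquad
\overline\w(\Phi):=\lim_{k\to\infty}\w(\Phi^{[k]}),
\]
provided the limit exists. The commutator of two interactions is
\[
[\Phi,\Psi](M):=\sum_{M_1\cup M_2=M}[\Phi(M_1),\Psi(M_2)] .
\]
The two lemmas of this section are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:bracket}
\leavevmode
\begin{itemize}
\item[\rm(i)] The map $(\Phi,\Psi)\mapsto\ii[\Phi,\Psi]$ is a Lie bracket on $\widehat B$ with values in $B_\infty$. The $X_j$ commute with each other, and
\[
\|\ii[\Phi,\Psi]\|_\nu\le4n\,|\Phi|_{\nu+d+1}\,|\Psi|_{\nu+d+1}.
\]
\item[\rm(ii)] For $\Phi\in\widehat B$, $\Psi\in B_\infty$ and $k\ge1$,
\[
\big\|[\Phi,\Psi]^{[k]}-\mL_\Phi\Psi^{[k]}\big\|\le\frac{2d}{k}\,|\Phi|_2\,\|\Psi\|_0 .
\]
\end{itemize}
\end{lemma}

We quote the usual construction of the dynamics, including its rate of convergence. See \cite[Chapter~4]{BP}, and \cite[Section~3]{NSY} for the underlying Lieb--Robinson bound in a setting that includes internal degrees of freedom.

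\begin{proposition}\label{prop:LR}
For $\Phi\in B_\infty$, the operator $\ii\mL_\Phi$ generates a strongly continuous group of automorphisms $\e^{\ii s\mL_\Phi}$ of $\mA$, which is the strong limit of the dynamics generated by the $\Phi_{\La_k}$. If $\Phi\in B_{\exp}$, there are $c,v,\mu>0$ such that for all $r\le k$, $B\in\mA^N_{\La_r}$ and $s\in\R$
\begin{equation}\label{eq:LR}
\big\|\e^{\ii s\mL_\Phi}B-\e^{\ii s\Phi_{\La_k}}B\,\e^{-\ii s\Phi_{\La_k}}\big\|\le c\,\|B\|\,|\La_r|\,\e^{v|s|-\mu(k-r)} .
\end{equation}
\end{proposition}

\subsection{Periodic interactions}

A \emph{translation} is a family $(T_\g)_{\g\in\Z^d}$ of automorphisms with $T_\g\mA_M=\mA_{M+\g}$ and $T_\g n_x=n_{x+\g}$. It need not be a group action, so magnetic translations with arbitrary flux are allowed. A state $\w$ is \emph{$T$-periodic} if $\w\circ T_\g=\w$ for all $\g$. An interaction $\Phi$ is $T$-periodic if $T_\g\Phi(M)=\Phi(M+\g)$ for all $\g$ and $M$.

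Let $R_0$ be the collection of non-empty finite sets whose center of mass lies in $(-\frac12,\frac12]^d$. Every non-empty finite set is of the form $M+\g$ for a unique pair $(M,\g)\in R_0\times\Z^d$. Each $M\in R_0$ lies in $\La_{\diam M}$. Shifting each $M\in R_0$ so that it contains the origin shows that
\begin{equation}\label{eq:R0}
\sum_{M\in R_0}\langle M\rangle^\nu\|\Phi(M)\|\le\|\Phi\|_\nu\qquad\text{for $T$-periodic }\Phi\in B_\infty .
\end{equation}

\begin{lemma}\label{lem:periodic}
Let the state $\w$ and the interactions $\Phi,\Psi\in B_\infty$ be $T$-periodic.
\begin{itemize}
\item[\rm(i)] Each $T_\g$ commutes with $\e^{\ii s\mL_\Phi}$ on $\mA$, and with $\mL_\Phi$ and $\mL_{X_j}$ on $\mA_0^N$.
\item[\rm(ii)] The interactions $\ii[\Phi,\Psi]$ and $\ii[X_j,\Psi]$ are $T$-periodic, and $\overline\w(\Psi)$ exists.
\end{itemize}
\end{lemma}

\section{Model and assumptions}\label{sec:model}

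Fix a translation $T$ and $T$-periodic interactions $H\in B_{\exp}$ and $V\in B_\infty$. For $\eps\in[-1,1]$ put
\[
H_\eps:=H+\eps(V+X_1)\in\widehat B .
\]

\begin{definition}\label{def:gap}
A $T$-periodic state $\w_0$ is a \emph{(locally unique) gapped ground state} of $H$ with gap $g>0$ if
\begin{equation}\label{eq:gap}
\w_0(A^*\mL_HA)\ge g\,\big(\w_0(A^*A)-|\w_0(A)|^2\big)\qquad\text{for all }A\in\mA_0 .
\end{equation}
\end{definition}

\begin{definition}\label{def:NEASS}
Let $\w_0$ be such a state. Let $(S_\eps)_{\eps\in[-1,1]}$ be $T$-periodic interactions such that $\|S_\eps\|_\nu\le C_\nu|\eps|$ for every $\nu\in\N_0$, with constants $C_\nu$. The family $\w_\eps:=\w_0\circ\e^{\ii\mL_{S_\eps}}$ is a \emph{NEASS} if
\[
\eta(\eps):=\sup_{0\ne A\in D_\infty}\frac{|\w_\eps(\mL_{H_\eps}A)|}{\|A\|_{d+3}}=\mO(\eps^\infty).
\]
\end{definition}

A NEASS is part of the data of the theorem, here as in \cite[Definition~4.1 and Theorem~5.1]{WMMMT}. Its existence \cite[Proposition~3.3]{WMMMT} and its relation to adiabatic switching \cite{Teufel,HT,BTW} are separate results and play no role below. We use almost stationarity in the following form.

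\begin{lemma}\label{lem:stationary}
If $\w_\eps$ is a NEASS, then for all $\Psi\in B_\infty$ and $k\ge1$
\begin{equation}\label{eq:stationary}
|\w_\eps(\mL_{H_\eps}\Psi^{[k]})|\le3\,\eta(\eps)\,\|\Psi\|_{d+3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be finite and $A\in\mA_M^N$. If $0\in M$, then $\E_{\La_l}A=A$ for $l\ge\diam M$. Hence $\|A\|_{d+3}\le3\langle M\rangle^{d+3}\|A\|$, and
\[
|\w_\eps(\mL_{H_\eps}A)|\le3\,\eta(\eps)\,\langle M\rangle^{d+3}\|A\| .
\]
By Lemma~\ref{lem:periodic}(i) the left side is the same for $A$ and $T_\g A$, so the bound holds for every $M$. Take $A=\Psi(M)$, sum over $M\subseteq\La_k$ and divide by $|\La_k|$.
\end{proof}

\section{The off-diagonal map}\label{sec:OD}

Let $W_g:\R\to\R$ be an odd function with $\sup_s|s|^m|W_g(s)|<\infty$ for all $m\in\N_0$, whose Fourier transform satisfies
\begin{equation}\label{eq:W}
\widehat{W_g}(E):=\frac1{\sqrt{2\pi}}\int_\R W_g(s)\,\e^{-\ii sE}\,\dd s=\frac{-\ii}{\sqrt{2\pi}\,E}\qquad\text{for }|E|>g .
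\end{equation}
An example is given in \cite{BMNS}. By continuity, \eqref{eq:W} also holds for $|E|=g$.

\begin{definition}\label{def:system}
A \emph{gapped periodic system} is a tuple $(\w_0,H,V,W_g,T,(S_\eps)_{\eps\in[-1,1]})$ in which $T$, $H$ and $V$ are as in Section~\ref{sec:model}, $\w_0$ is a gapped ground state of $H$ with gap $g$, the family $(S_\eps)$ defines a NEASS $\w_\eps$, and $W_g$ is as above.
\end{definition}

Given such a system, we write $\tau_s:=\e^{\ii s\mL_H}$ and set
\[
\mW(B):=\int_\R W_g(s)\,\tau_sB\,\dd s,\qquad h_0:=\sum_{M\in R_0}H(M),\qquad\xi_j:=\mW(\ii\mL_{X_j}h_0).
\]
As in \cite{WMMMT}, the \emph{off-diagonal part} of $X_j$ is the sum of the translates of $\xi_j$, written as an interaction. With the convention $\E_{\La_{-1}}:=0$, this means
\[
X_j\OD(\La_k+\g):=T_\g\,(\E_{\La_k}-\E_{\La_{k-1}})\,\xi_j,\qquad k\in\N_0,\quad\g\in\Z^d,
\]
and $X_j\OD(M):=0$ for all other sets. The next lemma, proved in Appendix~\ref{app:OD}, is the only place where the gap and the estimate \eqref{eq:LR} are used.

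\begin{lemma}\label{lem:OD}
$X_j\OD$ is a well-defined $T$-periodic interaction in $B_\infty$, and $X_j\DI:=X_j-X_j\OD$ satisfies
\begin{equation}\label{eq:OD}
\w_0(\mL_{X_j\DI}A)=0\qquad\text{for all }A\in\mA_0^N .
\end{equation}
\end{lemma}

\section{Main result}\label{sec:main}

The current in direction $j$ is the interaction $J_j:=\ii[H_\eps,X_j]=\ii[H+\eps V,X_j]$. The expectations per unit volume in the following theorem exist by Lemmas~\ref{lem:bracket}, \ref{lem:periodic} and~\ref{lem:OD}.

\begin{theorem}[{\cite[Theorem~5.1]{WMMMT}}]\label{thm:main}
For every gapped periodic system,
\[
\overline{\w_\eps}(J_1)=\mO(\eps^\infty)
\]
and, for $1<j\le d$,
\[
\overline{\w_\eps}(J_j)=\eps\,\sigma^{\mathrm H}_{j1}+\mO(\eps^\infty),\qquad\text{where}\quad
\sigma^{\mathrm H}_{j1}:=-\overline{\w_0}\big(\ii[X_1\OD,X_j\OD]\big).
\]
Any two gapped periodic systems with the same ground state $\w_0$ have the same Hall conductivity $\sigma^{\mathrm H}_{j1}$.
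\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:bracket}(ii) with \eqref{eq:OD} and with \eqref{eq:stationary}. This gives a constant $c$ such that for all $\Psi\in B_\infty$, $j\in\{1,\dots,d\}$, $|\eps|\le1$ and $k\ge1$
\begin{align}
\big|\w_0\big([X_j\DI,\Psi]^{[k]}\big)\big|&\le c\,\|\Psi\|_0\;k^{-1},\label{eq:A}\\
\big|\w_\eps\big([H_\eps,\Psi]^{[k]}\big)\big|&\le c\,\|\Psi\|_{d+3}\,\big(\eta(\eps)+k^{-1}\big).\label{eq:B}
\end{align}
Fix $j\in\{1,\dots,d\}$ and $m\in\N$. The error terms below are uniform in $\eps$, in $k$ and in $t\in[0,1]$. Let $\delta:=\ii[S_\eps,\cdot\,]$ and define
\[
G(t):=\sum_{l=0}^m\frac{(1-t)^l}{l!}\,\delta^lH_\eps,\qquad
Y(t):=\sum_{l=0}^m\frac{(-t)^l}{l!}\,\delta^lX_j\DI,\qquad
C(t):=\ii[G(t),Y(t)] .
\]
For $l\ge1$, Lemma~\ref{lem:bracket}(i) shows that $\delta^lH_\eps$ and $\delta^lX_j\DI$ lie in $B_\infty$ and that each of their norms is $\mO(|\eps|^l)$. Hence $G(t)-\eps X_1$, $Y(t)-X_j$ and $C(t)$ lie in $B_\infty$, and each of their norms is $\mO(1)$. We study the function
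\[
f(t):=\w_0\big(\e^{\ii t\mL_{S_\eps}}\,C(t)^{[k]}\big).
\]

\emph{The derivative.} The sums $\dot G+\delta G$ and $\dot Y+\delta Y$ telescope:
\[
\dot G+\delta G=\frac{(1-t)^m}{m!}\,\delta^{m+1}H_\eps,\qquad
\dot Y+\delta Y=\frac{(-t)^m}{m!}\,\delta^{m+1}X_j\DI .
\]
By the Jacobi identity,
\[
\dot C+\delta C=\ii[\dot G+\delta G,\,Y]+\ii[G,\,\dot Y+\delta Y],
\]
and so $\|\dot C+\delta C\|_0=\mO(|\eps|^{m+1})$. Since $C(t)^{[k]}$ is a polynomial in $t$ with coefficients in $\mA_0$, the function $f$ is differentiable. Lemma~\ref{lem:bracket}(ii) and the trivial bound $\|\Psi^{[k]}\|\le\|\Psi\|_0$ give
\[
|f'(t)|\le\big\|\dot C^{[k]}+\ii\mL_{S_\eps}C^{[k]}\big\|\le\|\dot C+\delta C\|_0+\mO(k^{-1})=\mO\big(|\eps|^{m+1}+k^{-1}\big).
\]

\emph{The value at $t=1$.} Here $G(1)=H_\eps$, and \eqref{eq:B} with $\Psi=Y(1)-X_j$ gives
\[
f(1)=\w_\eps\big(\ii[H_\eps,Y(1)]^{[k]}\big)=\w_\eps\big(J_j^{[k]}\big)+\mO\big(\eta(\eps)+k^{-1}\big).
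\]

\emph{The value at $t=0$.} Here $Y(0)=X_j\DI$, and \eqref{eq:A} with $\Psi=G(0)-\eps X_1$ gives
\[
f(0)=\w_0\big(\ii[G(0),X_j\DI]^{[k]}\big)=\eps\,\w_0\big(\ii[X_1,X_j\DI]^{[k]}\big)+\mO(k^{-1}).
\]
Since $[X_1,X_j]=0$, we have $[X_1,X_j\DI]=-[X_1\OD,X_j\OD]-[X_1\DI,X_j\OD]$. The last term contributes $\mO(k^{-1})$, again by \eqref{eq:A}.

Comparing $f(1)$ with $f(0)$, we conclude that
\begin{equation}\label{eq:box}
\w_\eps\big(J_j^{[k]}\big)=-\eps\,\w_0\big(\ii[X_1\OD,X_j\OD]^{[k]}\big)+\mO\big(|\eps|^{m+1}+\eta(\eps)+k^{-1}\big).
\end{equation}
Let $k\to\infty$. As $m$ is arbitrary and $[X_1\OD,X_1\OD]=0$, both formulas for the current follow.

Finally, let $\tilde X_j\OD$ come from a second gapped periodic system with ground state $\w_0$, whose translation may be different. Then
\[
[X_1\OD,X_j\OD]-[\tilde X_1\OD,\tilde X_j\OD]=[\tilde X_1\DI-X_1\DI,\,X_j\OD]-[\tilde X_j\DI-X_j\DI,\,\tilde X_1\OD].
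\]
The bound \eqref{eq:A} holds for both systems and does not require $\Psi$ to be periodic. Thus $\overline{\w_0}$ vanishes on the right side, and the two conductivities coincide.
\end{proof}

\begin{remark}
The finite-box estimate \eqref{eq:box} was derived from Lemma~\ref{lem:bracket}, \eqref{eq:stationary} and \eqref{eq:OD} without any further use of periodicity. It therefore also holds for non-periodic interactions $H,V,S_\eps,X_j\OD\in B_\infty$ that satisfy these two relations and $\|S_\eps\|_\nu\le C_\nu|\eps|$. An extension of Theorem~\ref{thm:main} to non-periodic systems was announced in \cite{TW}.
\end{remark}

\appendix

\section{Proofs of the lemmas in Section~\ref{sec:setup}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
(i) The definition of the commutator gives
\begin{equation}\label{eq:finite}
[\Phi,\Psi]_\La=[\Phi_\La,\Psi_\La]\qquad\text{for every finite }\La .
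\end{equation}
By induction on $|\La|$, an interaction is determined by its sums $\Phi_\La$. Antisymmetry, the Jacobi identity and $[X_j,X_l]=0$ are therefore inherited from $\mA$.

By bilinearity it suffices to prove the norm bound in two cases. First let $\Phi,\Psi\in B_\infty$. Only intersecting sets $M_1,M_2$ contribute, and for these $\langle M_1\cup M_2\rangle\le\langle M_1\rangle\langle M_2\rangle$. In the sum defining $\|\ii[\Phi,\Psi]\|_\nu$ at the site $x$, the pairs with $x\in M_1$ contribute at most
\[
2\sum_{M_1\ni x}\langle M_1\rangle^\nu\|\Phi(M_1)\|\sum_{y\in M_1}\sum_{M_2\ni y}\langle M_2\rangle^\nu\|\Psi(M_2)\|\le2\,\|\Phi\|_{\nu+d}\,\|\Psi\|_\nu .
\]
The pairs with $x\in M_2$ obey the same bound with $\Phi$ and $\Psi$ exchanged. Next let $\Phi=X_j$ and $\Psi\in B_\infty$. For any $y\in M$, gauge invariance gives
\begin{equation}\label{eq:Xcomm}
[X_j,\Psi](M)=\mL_{X_j}\Psi(M)=\sum_{x\in M}(x_j-y_j)\,[n_x,\Psi(M)] .
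\end{equation}
This has norm at most $2n\langle M\rangle^{d+1}\|\Psi(M)\|$, so $\|\ii[X_j,\Psi]\|_\nu\le2n\|\Psi\|_{\nu+d+1}$.

(ii) Write $\La=\La_k$. By \eqref{eq:finite},
\[
\mL_\Phi\Psi_\La-[\Phi,\Psi]_\La=\sum_{M\not\subseteq\La}[\Phi(M),\Psi_\La].
\]
Only sets meeting both $\La$ and its complement contribute. In particular the position operators drop out, and we may replace $\Phi$ by $\Phi'$. Since $\|[\Phi'(M),\Psi_\La]\|\le2\,|M\cap\La|\,\|\Phi'(M)\|\,\|\Psi\|_0$, the norm of the sum is at most
\[
2\,\|\Psi\|_0\sum_{x\in\La}\;\sum_{M\ni x,\;M\not\subseteq\La}\|\Phi'(M)\|
\le2\,\|\Psi\|_0\,\|\Phi'\|_2\sum_{x\in\La}\big(1+\dist(x,\Z^d\setminus\La)\big)^{-2}.
\]
For each $l\ge1$, at most $2d(2k+1)^{d-1}\le d|\La|/k$ sites of $\La$ have distance $l$ from the complement. The claim follows from $\sum_{l\ge1}(1+l)^{-2}<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
(i) Relabelling the sum over $M$ gives $T_\g\mL_\Phi T_\g^{-1}=\mL_\Phi$ on the core $\mA_0$. So the groups $T_\g\e^{\ii s\mL_\Phi}T_\g^{-1}$ and $\e^{\ii s\mL_\Phi}$ have the same generator and coincide. If $A\in\mA_0^N$, then also $T_\g A\in\mA_0^N$, because $T_\g n_x=n_{x+\g}$. Hence
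\[
T_\g\mL_{X_j}A=\sum_x(x_j-\g_j)\,[n_x,T_\g A]=\mL_{X_j}T_\g A .
\]

(ii) Periodicity of $\ii[\Phi,\Psi]$ is immediate from the definition, and that of $\ii[X_j,\Psi]$ follows from (i) and \eqref{eq:Xcomm}. Moreover,
\[
\w(\Psi^{[k]})=\sum_{M\in R_0}\frac{|\{\g:M+\g\subseteq\La_k\}|}{|\La_k|}\;\w(\Psi(M)).
\]
Each fraction lies in $[0,1]$ and tends to $1$. The limit exists by \eqref{eq:R0} and dominated convergence.
\end{proof}

\section{Proof of Lemma~\ref{lem:OD}}\label{app:OD}

The map $\mW$ is bounded on $\mA$, commutes with every $T_\g$, and preserves self-adjointness and gauge invariance, because each $\tau_s$ has these properties and $W_g$ is real and integrable.

\emph{Step 1: locality of $\mW$.} For each $\nu$ there is $c_\nu$ such that for all $r,k\in\N_0$ and $B\in\mA^N_{\La_r}$
\begin{equation}\label{eq:loc}
\int_\R|W_g(s)|\,\|(1-\E_{\La_k})\tau_sB\|\,\dd s\le c_\nu\,\|B\|\,\Big(\frac{1+r}{1+k}\Big)^\nu .
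\end{equation}
Indeed, the norm under the integral never exceeds $2\|B\|$, which settles the case $k\le2r$. Let $k>2r$. For $|s|\le\mu k/(4v)$ the norm is at most $2c\|B\||\La_k|\e^{-\mu k/4}$, by \eqref{eq:LR}. The integral of $|W_g|$ over the remaining $s$ decays faster than any power of $k$. This proves \eqref{eq:loc}.

\emph{Step 2: $X_j\OD$ is periodic and lies in $B_\infty$.} The interaction $K:=\ii[X_j,H]\in B_\infty$ is $T$-periodic and has the terms $K(M)=\ii\mL_{X_j}H(M)$. Since $\mL_{X_j}$ is closed, \eqref{eq:R0} shows that $h_0$ lies in its domain and that $\ii\mL_{X_j}h_0=\sum_{M\in R_0}K(M)$. Thus $\xi_j$ is a self-adjoint element of $\mA^N$, and
\begin{equation}\label{eq:xi}
\xi_j=\sum_{M\in R_0}\mW(K(M)),\qquad T_\g\xi_j=\sum_{M\in R_0}\mW(K(M+\g)).
\end{equation}
In particular $T_{\g'}T_\g\xi_j=T_{\g'+\g}\xi_j$. Together with \eqref{eq:Ecov}, this shows that $X_j\OD$ is a $T$-periodic interaction.

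Apply \eqref{eq:loc} with $r=\diam M$ to each term of $\xi_j$ and use \eqref{eq:R0}. The result is
\[
\|(1-\E_{\La_k})\xi_j\|\le c_\nu\|K\|_\nu(1+k)^{-\nu}\qquad\text{for all }\nu .
\]
Each site lies in $(2k+1)^d$ translates of $\La_k$, so
\[
\|X_j\OD\|_\nu=\sum_{k\ge0}(2k+1)^{d+\nu}\,\|(\E_{\La_k}-\E_{\La_{k-1}})\xi_j\|<\infty .
\]

\emph{Step 3: dressed charges.} Fix $A\in\mA_0^N$. We sum the terms of $X_j\OD$ first over $k$ and then insert \eqref{eq:xi}:
\begin{equation}\label{eq:double}
\mL_{X_j\OD}A=\sum_\g[T_\g\xi_j,A]=\sum_M\sum_{x\in M}x_j\,\big[\mW\big(\ii[n_x,H(M)]\big),A\big].
\end{equation}
To see that the last sum converges absolutely, let $B\in\mA_M^N$ and $\rho:=\dist(0,M)$. If $\rho\ge1$, then $B$ commutes with $\mA_{\La_{\rho-1}}$, and hence
\[
\|[\tau_sB,A]\|=\|[B,\tau_{-s}A]\|\le2\,\|B\|\,\|(1-\E_{\La_{\rho-1}})\tau_{-s}A\| .
\]
As $|W_g|$ is even, \eqref{eq:loc} applied to $A$ gives $\|[\mW(B),A]\|\le c_A\|B\|(1+\rho)^{-d-2}$, with $c_A$ independent of $B$ and $M$. For $\rho=0$ such a bound is trivial. Since $1+|x|\le(1+\rho)\langle M\rangle$ for $x\in M$, the norms of the terms in \eqref{eq:double} add up to at most
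\[
2n\,c_A\,\|H\|_{d+2}\sum_{x\in\Z^d}(1+|x|)^{-d-1}<\infty .
\]
We may therefore sum over $M$ first. With $\sum_{M\ni x}\ii[n_x,H(M)]=-\ii\mL_Hn_x$ we obtain
\begin{equation}\label{eq:q}
\mL_{X_j\DI}A=\sum_xx_j\,[q_x,A],\qquad q_x:=n_x+\mW(\ii\mL_Hn_x).
\end{equation}

\emph{Step 4: the gap.} The inequality \eqref{eq:gap} extends by closure to the domain of $\mL_H$. Let $B$ be in this domain and apply the inequality to $B+z\mathbf 1$. The right side does not depend on $z\in\C$, while the left side contains the term $\bar z\,\w_0(\mL_HB)$. Thus $\w_0\circ\mL_H=0$, and $\w_0$ is invariant under $\tau_s$.

In the GNS representation $(\pi,\Omega)$ of $\w_0$, the formula $\e^{\ii s\mathsf H}\pi(B)\Omega=\pi(\tau_sB)\Omega$ then defines a self-adjoint operator $\mathsf H$ with $\mathsf H\Omega=0$. For $B$ in the domain of $\mL_H$ we have $\mathsf H\pi(B)\Omega=\pi(\mL_HB)\Omega$. These vectors $\pi(B)\Omega$ form a dense subspace invariant under $\e^{\ii s\mathsf H}$, hence a core for $\mathsf H$. So \eqref{eq:gap} says that $\mathsf H\ge g(1-P)$, where $P$ is the projection onto $\C\Omega$.

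By \eqref{eq:W}, the function $E\mapsto\ii E\int W_g(s)\e^{\ii sE}\dd s$ equals $-1$ for $E\ge g$, and it vanishes at $E=0$. The spectral theorem gives
\[
\pi(q_x)\Omega=\pi(n_x)\Omega-(1-P)\pi(n_x)\Omega=\w_0(n_x)\,\Omega .
\]
Since $q_x$ is self-adjoint, it follows that $\w_0([q_x,A])=0$. Now \eqref{eq:q} yields \eqref{eq:OD}. \qed

\end{document}
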